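\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Crlr}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}

\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\newcommand{\FF}{\mathfrak{F}}
\newcommand{\Fbar}{\bar{F}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the transfer theorem for generalized
Severi-Brauer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The purpose of this note is to give a short proof of Krashen's transfer
theorem.

Given a central simple algebra $A$ and a separable subfield $K$, the theorem
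breaks a generalized Severi-Brauer variety of $A$ birationally into two
pieces. One comes from the centralizer of $K$, the other from an algebra $D$
in the Brauer class of $A$. We write $D$ down as the corner of $A$ cut out by
an idempotent. Two identities between ideals and a count of transcendence
degrees then give the theorem. No Galois descent is involved, and the argument
also applies to inseparable subfields.
\end{abstract}

\section{Introduction}

Let $F$ be any field. If $A$ is a central simple $F$-algebra of degree $n$ and
$1 \leq r \leq n$, the right ideals of $A$ of dimension $rn$ are parametrized
by the generalized Severi-Brauer variety $V_r(A)$. As in \cite{Kr}, its
function field is denoted $F_r(A)$, the first letter naming the center of the
algebra. For an integer $l$, we let $A^l$ be the algebra of degree $n$ with
Brauer class $l[A]$.

Much of the interest in these fields comes from the following question.

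\begin{Conj}[Amitsur \cite{Am}]
If $l$ is prime to $\ind A$, then $V_1(A)$ and $V_1(A^l)$ are birational.
\end{Conj}

Krashen \cite{Kr} conjectured the same for $V_r(A)$ and $V_r(A^l)$, a
statement he abbreviates to $(A,l)_r$. His main theorem makes it possible to
attack these conjectures by induction on the degree.

\begin{Thm*}[\ref{transfer}]
Let $K \subset A$ be a separable subfield of degree $m$ over $F$, with
centralizer $B$, and let $1 \leq r \leq n/m$. Let $\FF$ be the function field
of the transfer $\tr_{K/F} V_r(B)$. Then there is a central simple
$\FF$-algebra $D$ of degree $rm$, Brauer equivalent to $A \otimes_F \FF$, and
an $F$-isomorphism
\begin{equation*}
F_r(A) \cong \FF_r(D).
\end{equation*}
\end{Thm*}

Our proof starts from the right hand side. The generic point of the transfer
is an ideal generated by an idempotent $e$, and we put
$D = e(A \otimes_F \FF)e$. The generic point of $V_r(D)$ is in turn generated
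by an idempotent $f$. We show that both generic points can be recovered from
the right ideal that $f$ generates in $A \otimes_F \FF_r(D)$. A count of
transcendence degrees then forces this ideal to be the generic point of
$V_r(A)$.

\begin{Rem}
In \cite{Kr} the field $F$ is infinite and $r < n/m$. We need neither
assumption. Separability can be dropped too, as explained at the end of
Section~\ref{proof}.
\end{Rem}

\subsection{Earlier Proofs}

The method goes back to Roquette \cite{Roq}, who treated $r = 1$ when $K$ lies
in a Galois maximal subfield. The general statement is
\cite[Theorem 4.1]{Kr}; our numbering and description follow the 2002
preprint, which is the version we have used. There a rational map
$V_r(A) \dashrightarrow \tr_{K/F} V_r(B)$ is built on points with values in
arbitrary rings, and its geometric fibers are computed. The algebra $D$ is then
extracted from the generic fiber by descent. This requires extending to
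Grassmannians a theorem of Artin \cite{Ar} on twisted linear subvarieties
\cite[Theorem 2.2]{Kr}.

The shortest earlier argument we know is Koll\'ar's, for $r = 1$
\cite[Lemma 14 and Corollary 16]{Ko}. It is a step in his proof of Amitsur's
conjecture in degrees which are not prime powers. He forms a twisted linear
bundle over the transfer from the spans of conjugate points. A lemma on
transversals to linear spaces shows that this bundle maps birationally onto
$V_1(A)$, and the Brauer class of its fiber comes from the theory of twisted
linear subvarieties.

The geometric idea behind our proof is theirs: a general $r$-dimensional
subspace of a $K$-vector space spans a $K$-subspace of dimension $r$. Like
Koll\'ar we go from the transfer towards $V_r(A)$, and the formula
$KI \cap B$ below is Krashen's map written for right ideals. Corner algebras
are a standard tool for studying the ideals inside a given ideal
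\cite[\S 1]{KMRT}, and arguing with generic points and fields of definition
is Weil's technique \cite{We}. Our contribution is to combine these so that,
for every $r$, there is no rational map to construct, no fiber to identify and
no subvariety to descend. In particular, no form of Artin's theorem is used.

\section{Preliminaries}

By a variety we mean a geometrically integral scheme of finite type over a
field. A subscript denotes extension of scalars. For $K$ and $B$ this is always
taken over $F$, so that $K_E = K \otimes_F E$ and $B_E = B \otimes_F E$.

Let $X$ be an $F$-variety and $L/F$ a field extension. An element
$x \in X(L)$ consists of a point of the scheme $X$ and an $F$-embedding of its
residue field into $L$. The image $F(x)$ of this embedding is the \emph{field
of definition} of $x$. Thus for any intermediate field $E$,
\begin{equation} \label{defined}
x \text{ comes from } X(E) \iff F(x) \subset E.
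\end{equation}
The generic point has residue field $F(X)$, and every other point has a
residue field of smaller transcendence degree. Hence
\begin{equation} \label{generic}
\td_F F(x) = \dim X \implies F(x) \cong F(X) \text{ over } F.
\end{equation}

\subsection{Generalized Severi-Brauer Varieties}

We use the following textbook facts \cite[\S 1]{KMRT}. The variety $V_r(A)$ is
closed in the Grassmannian of $rn$-dimensional subspaces of $A$. Its points
over a field $E$ are the right ideals of $A_E$ of dimension $rn$. Over an
algebraic closure $\Fbar$ it becomes $\Gr(r,n)$, so its dimension is $r(n-r)$.

The \emph{rank} of an idempotent $e \in A$ is its rank $k$ as a matrix in
$A_{\Fbar} \cong M_n(\Fbar)$. Thus $\dim eA = kn$ and $\dim eAe = k^2$. By
Wedderburn's theorem $A = \End_\Delta(M)$ for a central division algebra
$\Delta$. Every right ideal is $\Hom_\Delta(M,M')$ for a subspace $M'$, and so
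equals $eA$ for a projection $e$ onto $M'$. If $e \neq 0$, then
$eAe \cong \End_\Delta(M')$ is central simple and Brauer equivalent to $A$.

\subsection{Transfer of Varieties}

Let $K \subset A$ be a separable subfield of degree $m$, and put $d = n/m$.
The double centralizer theorem says that $B = C_A(K)$ is central simple of
degree $d$ over $K$, and Brauer equivalent to $A_K$. The transfer, or Weil
restriction, $W = \tr_{K/F} V_r(B)$ is the $F$-scheme with
$W(R) = V_r(B)(K \otimes_F R)$ for commutative $F$-algebras $R$
\cite[\S 7.6]{BLR}. Over $\Fbar$ it is a product of $m$ copies of $\Gr(r,d)$,
so
\begin{equation} \label{dimW}
W \text{ is a variety of dimension } mr(d-r).
\end{equation}
If $E/F$ is a regular field extension, then $K_E$ is a field and $B_E$ is
central simple over it. Since $K_E$-dimension $rd$ means $E$-dimension $rn$,
we then have
\begin{equation} \label{pointsW}
W(E) = \{\text{right ideals of } B_E \text{ of dimension } rn
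\text{ over } E\}.
\end{equation}
For both $V_r(A)$ and $W$, passing from $E$ to a larger field $L$ sends an
ideal $J$ to $J \otimes_E L$.

\section{The Transfer Theorem and a Corollary}

\begin{Thm}[Krashen] \label{transfer}
Let $A$ be a central simple $F$-algebra of degree $n$, let $K \subset A$ be a
separable subfield of degree $m$ over $F$, and let $1 \leq r \leq n/m$. Put
$B = C_A(K)$ and $\FF = F(\tr_{K/F} V_r(B))$. Then there is a central simple
$\FF$-algebra $D$ of degree $rm$, Brauer equivalent to $A_\FF$, such that
$F_r(A) \cong \FF_r(D)$ over $F$.
\end{Thm}

Section~\ref{proof} contains the proof. First we recall how the theorem bears
on the conjectures. This will not be used afterwards.

\begin{Crlr}[{\cite[Corollary 4.4]{Kr}}]
Let $l$ be prime to $\ind A$. If $(B,l)_r$ holds over $K$ and $(D,l)_r$ holds
over $\FF$, then $(A,l)_r$ holds over $F$.
\end{Crlr}

\begin{proof}
The $K$-algebra $K \otimes_F (A^l)^{op}$ has degree $n$ and index dividing
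$d$, so it has a module of $K$-dimension $nd$. As a right $A^l$-module this is
free of rank one, and the action of $K$ embeds $K$ in $A^l$. The centralizer
has degree $d$ and class $l[B]$, so it is $B^l$.

By hypothesis $V_r(B)$ and $V_r(B^l)$ have isomorphic dense open subsets.
Hence so do their transfers, and we identify both function fields with $\FF$.
The algebra which the theorem attaches to $A^l$ then has degree $rm$ and class
$l[D]$, so it is $D^l$. Therefore
$F_r(A) \cong \FF_r(D) \cong \FF_r(D^l) \cong F_r(A^l)$.
\end{proof}

\section{Proof of the Transfer Theorem} \label{proof}

We keep the notation $d = n/m$, $W = \tr_{K/F} V_r(B)$ and $\FF = F(W)$. A
product of two subspaces, such as $KQ$, means the set of sums of products of
their elements.

\subsection{Definition of the Algebra}

By (\ref{pointsW}), the generic point of $W$ is a right ideal $eB_\FF$ of
dimension $rn$ over $\FF$, where $e \in B_\FF$ is an idempotent. Set
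\begin{equation*}
D = e A_\FF e.
\end{equation*}
Modules over the simple algebra $B$ are determined by their dimension, so
$A \cong B^{\oplus m}$ as a left $B$-module. Hence $\dim_\FF eA_\FF = rmn$,
that is, $e$ has rank $rm$ in $A_\FF$. So $D$ is central simple of degree $rm$
and Brauer equivalent to $A_\FF$. Since $K$ commutes with $e$, it acts on
$eA_\FF$ and on $D$ by left multiplication.

Let $L = \FF_r(D)$, and let $Q \subset D_L$ be the generic point of $V_r(D)$.

\begin{Lem} \label{span}
$KQ = D_L$.
\end{Lem}

\begin{proof}
Surjectivity of the multiplication map $K \otimes_F Q' \to D$ is an open
condition on $Q' \in V_r(D)$, given locally by the nonvanishing of some minor.
So it is enough to find one such $Q'$ over an algebraic closure $\Omega$ of
$\FF$.

Write $A_\Omega = M_n(\Omega)$ and $N = e\Omega^n$, so that
$D_\Omega = \End_\Omega(N)$. As $eA_\FF$ is a vector space of dimension $rn$
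over the field $K_\FF$, we have isomorphisms of $K_\Omega$-modules
\begin{equation*}
N^{\oplus n} \cong eA_\Omega \cong K_\Omega^{\oplus rn}.
\end{equation*}
By the Krull-Schmidt theorem, $N$ is free of rank $r$ over $K_\Omega$. Let $U$
be the $\Omega$-span of a $K_\Omega$-basis. Then $\dim U = r$ and $KU = N$, so
$Q' = \Hom_\Omega(N,U)$ is a point of $V_r(D)$ with $KQ' = D_\Omega$.
\end{proof}

\subsection{The Generic Ideal}

\begin{proof}[Proof of Theorem \ref{transfer}]
Write $Q = fD_L$, where $f = efe$ is an idempotent of rank $r$ in $D_L$. As
$fA_Lf = fD_Lf$, it has rank $r$ in $A_L$ as well. Thus
\begin{equation*}
I = fA_L = QA_L
\end{equation*}
is an $L$-point of $V_r(A)$. Lemma~\ref{span} gives $KI = D_LA_L = eA_L$, and
we also have $Ie = feA_Le = fD_L$. Therefore
\begin{equation} \label{recover}
KI \cap B_L = eB_L \qquad \text{and} \qquad Ie = Q.
\end{equation}

Let $E = F(I) \subset L$ be the field of definition of $I$, so that
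$I = I_0 \otimes_E L$ for a right ideal $I_0$ of $A_E$. We claim that $E = L$.
The extensions $L/\FF$ and $\FF/F$ are regular, so (\ref{pointsW}) applies to
$L$ and to $E$. By the first identity in (\ref{recover}), $eB_L$ is the scalar
extension of the right ideal $KI_0 \cap B_E$ of $B_E$. So the generic point of
$W$, viewed in $W(L)$, comes from $W(E)$, and (\ref{defined}) gives
$\FF \subset E$. In particular $e \in A_E$. By the second identity, $Q$ is the
scalar extension of the right ideal $I_0e$ of $D_E$. So the generic point of
$V_r(D)$ comes from $V_r(D)(E)$, and (\ref{defined}), applied over $\FF$,
gives $L \subset E$. This proves the claim.

Finally, by (\ref{dimW}),
\begin{equation*}
\td_F L = mr(d-r) + r(rm-r) = r(n-r) = \dim V_r(A).
\end{equation*}
So (\ref{generic}) yields $F_r(A) \cong F(I) = L = \FF_r(D)$.
\end{proof}

\begin{Rem}
Separability of $K$ entered the proof only through (\ref{dimW}). That
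statement holds for every subfield $K$ of $A$ containing $F$, and hence so
does Theorem~\ref{transfer}. Indeed, $K_{\Fbar}$ is a product of local
Artinian rings $S$ with residue field $\Fbar$. By Hensel's lemma each map
$K \to S$ extends to a finite separable splitting field of $B$. So $W_{\Fbar}$
is the product of the Weil restrictions of $\Gr(r,d)_S$ from $S$ to $\Fbar$.
Since $S$ is local, such a factor is covered by the restrictions of the
standard charts. These are open affine spaces of dimension
$r(d-r)\dim_{\Fbar} S$, and any two of them meet. So each factor is integral,
and the dimensions add up to $mr(d-r)$.
\end{Rem}

\end{document}
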